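\documentclass[a4paper]{amsart}
\usepackage[a4paper,width=16cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ga}{\Gamma_{\rm e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Unique continuation from an arbitrary crack]{Unique continuation from an arbitrary crack\\ under Neumann boundary conditions}
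\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove strong unique continuation for $-\Delta u=fu$ at every point of a crack with homogeneous Neumann conditions. The crack is an arbitrary closed subset of a $C^{1,\beta}$ hypersurface of $\R^N$, and $f\in L^p$ with $p>N/2$. For $N\ge3$ this range is sharp: we construct a counterexample with $p=N/2$. If the edge of the crack is of class $C^{1,\beta}$, we show that $p=N/2$ is allowed, and for $p>N/2$ we classify the asymptotic profiles of solutions.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the order of vanishing, at a point of a crack $\Gamma$, of solutions to
\begin{equation}\label{P}
\begin{cases}
-\Delta u=fu&\text{in }B_R\setminus\Gamma,\\[3pt]
\dfrac{\partial^+u}{\partial\nu^+}=\dfrac{\partial^-u}{\partial\nu^-}=0&\text{on }\Gamma.
\end{cases}
\end{equation}
Here $B_R=\{x\in\R^N:|x|<R\}$ with $N\ge2$, the set $\Gamma$ is a closed subset of a hypersurface $S$ through the origin, and the normal derivatives are taken from the two sides of $S$. Problems of this kind arise in fracture mechanics; see \cite{CDD} for expansions of solutions near a smooth edge.

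We say that $u$ is \emph{flat} if $\int_{B_r}u^2\,dx=O(r^k)$ as $r\to0^+$ for every $k\in\N$. Strong unique continuation means that flat solutions are trivial. At interior points it holds for $f\in L^{N/2}$, $N\geq3$, by the theorem of Jerison and Kenig \cite{JK}; see also \cite{KT}. At boundary points with Neumann conditions it is known for $C^{1,1}$ domains \cite{AE} and for convex domains \cite{TZ}, and Robin conditions in $C^{1,1}$ domains are treated in \cite{LW}. Carleman estimates in $L^p$ were recently obtained near $C^{1,1}$ boundaries \cite{LT} and on cones with smooth cross-section \cite{YZZ}.

The closest earlier work is that of Felli and Siclari \cite{FS}. They prove strong unique continuation for \eqref{P} when $S$ is a hyperplane, the edge of $\Gamma$ is of class $C^{1,1}$, and either $f\in W^{1,\frac N2+\epsilon}(B_R\setminus\Gamma)$, or $N\ge3$ and $|f|\le c|x|^{-2+2\epsilon}$. For $N\geq3$ they also identify the leading term of solutions. Cracks with Dirichlet conditions and a $C^2$ edge in a hyperplane are studied in \cite{DF,DL}, and planar Dirichlet--Neumann junctions in \cite{FFFN}. These papers use the frequency function method of \cite{GL}. The derivative of the frequency contains a contribution from the edge, whose sign has to be controlled by the geometry of $\Gamma$.

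We show that no hypothesis on the edge is needed. The reason can be seen on a conical crack in a hyperplane. The odd part of a harmonic function then leads to a mixed eigenvalue problem on a half-sphere, whose eigenvalues lie between the Neumann and the Dirichlet ones. There are as many Dirichlet harmonics of degree $n+1$ as Neumann harmonics of degree $n$. Hence the degrees of homogeneity cannot cross an integer when the crack is deformed. Proposition \ref{pos} turns this into an inequality for harmonic functions in a half-space, which applies to all cracks.

The resulting estimates lose powers of the large parameter, but they suffice to show that flat solutions decay like $\exp(-|x|^{-\alpha})$. A second argument excludes such decay: we touch the solution with a weight that increases away from $S$. A Liouville theorem rules out contact close to $S$, and an inequality of Kenig, Ruiz and Sogge \cite{KRS} rules out contact elsewhere.

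Several ideas are borrowed. Proposition \ref{pos} is a weighted positivity inequality in the sense of Maz'ya, see \cite{MM}, and \cite{Ei} for the fractional Laplacian. Weights that increase away from the boundary are used in \cite{LR}, and weights adapted to the solution in \cite{W}. Section \ref{s:ex} follows the strategy of \cite{Me}, where a solution is passed from one mode to the next. Section \ref{s:crit} derives a Carleman estimate from spectral cluster bounds, as in \cite{J,Ha}, and uses an analogue on the sphere of the smoothing estimate of \cite{BPST}.

We now fix the assumptions. Write $x=(\bar x,x_N)=(x',x_{N-1},x_N)$, let $\beta\in(0,1)$, and let
\[
S=\{x_N=G(\bar x)\},\qquad G\in C^{1,\beta}(\R^{N-1}),\quad G(0)=0,\quad\nabla G(0)=0 .
\]
We suppose that the two sets $B_R\cap\{\pm(x_N-G(\bar x))>0\}$ are connected, as is the case if $R$ is small or $G\equiv0$. A \emph{weak solution} to \eqref{P} is a function $u\in H^1(B_R\setminus\Gamma)$ such that $\int\nabla u\cdot\nabla\phi=\int fu\phi$ for all $\phi\in H^1(B_R\setminus\Gamma)$ vanishing near $\partial B_R$. Our main result is the following.

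\begin{theorem}\label{main}
Let $N\ge2$, let $\Gamma$ be any closed subset of $S$, and let $f\in L^p(B_R)$ with $p>N/2$. Then every flat weak solution to \eqref{P} vanishes identically.
\end{theorem}

Both classes of potentials in \cite{FS} satisfy this assumption, so Theorem \ref{main} contains \cite[Theorem 1.1]{FS}. The proof uses the boundary condition only through its sign. We call $u\in H^1(B_R\setminus S)$ \emph{admissible} if $-\Delta u=fu$ in $B_R\setminus S$ and
\begin{equation}\label{adm}
\int_{B_R\setminus S}|\nabla(\omega u)|^2\,dx\le\int_{B_R}\big(|\nabla\omega|^2+|f|\omega^2\big)u^2\,dx
\end{equation}
for every Lipschitz function $\omega$ with compact support in $B_R$. Weak solutions to \eqref{P} are admissible, as one sees by testing with $\omega^2u$. Thus Theorem \ref{main} is a special case of the next statement.

\begin{theorem}\label{general}
If $f\in L^p(B_R)$ with $p>N/2$, then every flat admissible function vanishes identically.
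\end{theorem}

Theorem \ref{general} applies to arbitrary Dirichlet cracks in $S$. After extension by zero, it also applies in $C^{1,\beta}$ domains to Neumann conditions, to Robin conditions with non-negative coefficient, and to mixed conditions with an arbitrary closed Dirichlet set. To our knowledge even the Neumann case is new for $N\ge3$.

In view of \cite{JK}, one would like to take $p=N/2$ in Theorem \ref{main}. This is impossible.

\begin{theorem}\label{counter}
Let $N\ge3$. There exist a closed set $\Gamma\subset\{x_N=0\}$, consisting of the origin and a sequence of concentric annuli, a real potential $f\in L^{N/2}(B_1)$ with $f(x)=o(|x|^{-2})$ as $x\to0$, and a weak solution $u\not\equiv0$ to \eqref{P} in $B_1$ such that $u(x)=O(|x|^k)$ for all $k\in\N$.
\end{theorem}

The critical exponent is recovered for a class of cracks that includes those of \cite{FS}. We say that $\Gamma$ has a \emph{regular edge} if
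\[
\Gamma=\{x\in S:x_{N-1}\ge g(x')\},\qquad g\in C^{1,\beta}(\R^{N-2}),\quad g(0)=0,\quad\nabla g(0)=0,
\]
where $g=0$ if $N=2$.

\begin{theorem}\label{critical}
Let $N\ge3$, let $\Gamma$ have a regular edge, and let $f\in L^{N/2}(B_R)$. Then every flat weak solution to \eqref{P} vanishes identically.
\end{theorem}

Finally we extend \cite[Theorems 1.2 and 1.3]{FS}, the second of which was limited to $N\geq3$. Let $\tilde\Gamma=\{x_N=0,\ x_{N-1}\ge0\}$.

\begin{theorem}\label{asym}
Let $N\ge2$, let $\Gamma$ have a regular edge, let $f\in L^p(B_R)$ with $p>N/2$, and let $u\not\equiv0$ be a weak solution to \eqref{P}. Then there are an integer $k_0\ge0$ and a Neumann eigenfunction $Y$ of $-\Delta_{\Sp}$ on $\Sp\setminus\tilde\Gamma$, with eigenvalue $k_0(k_0+2N-4)/4$, such that $\Phi(x)=|x|^{k_0/2}Y(x/|x|)$ satisfies
\[
r^{-k_0/2}u(r\,\cdot)\to\Phi,\qquad r^{1-k_0/2}(\nabla u)(r\,\cdot)\to\nabla\Phi\qquad\text{in }L^2(B_1)\text{ as }r\to0^+ .
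\]
Moreover, neither of the two traces of $u$ on $\Gamma$ is $O(|x|^k)$ for any $k>k_0/2$.
\end{theorem}

We do not know whether $S$ may be merely $C^1$ in Theorem \ref{main}, nor the least regularity of the edge for which Theorem \ref{critical} holds.

Section \ref{s:str} straightens $S$ and collects the weighted estimates. Section \ref{s:pos} contains the positivity inequality and the decay of flat solutions. Theorem \ref{general} is proved in Section \ref{s:blow}. Sections \ref{s:ex}, \ref{s:crit} and \ref{s:asym} are devoted to Theorems \ref{counter}, \ref{critical} and \ref{asym} respectively.

\section{The straightened problem and weighted spaces}\label{s:str}

In this section $u$ is admissible and $f\in L^p(B_R)$, with $p\ge N/2$ and $p>1$. We set
\[
q=\frac{2p}{p-1},\qquad\kappa=\frac{N-2}2,\qquad\epsilon=\min\Big\{\beta,\,2-\frac Np,\,\frac14\Big\},\qquad S_0=\{x_N=0\}.
\]
Gradients are always computed away from $S$ or $S_0$. The constants $c,C>0$ never depend on the large parameters $s,n,\tau$.

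Let $\Theta(x)=(x',x_{N-1}-g(x'),x_N-G(\bar x))$, with $g=0$ unless we are dealing with a regular edge. This diffeomorphism preserves volume, maps $S$ onto $S_0$, and maps a crack with regular edge onto $\tilde\Gamma$. Given $\delta>0$, for small $r_0$ the function $v(x)=u(\Theta^{-1}(r_0x))$ solves $-\operatorname{div}(A\nabla v)=f_0v$ in $B_2\setminus S_0$, where $A$ is symmetric and
\[
|A(x)-\mathrm{Id}|\le\delta|x|^\beta,\qquad\|f_0\|_{L^p(B_2)}\le\delta .
\]
We fix $\delta$ small in terms of $N$ and $p$. Inequality \eqref{adm} becomes
\begin{equation}\label{admA}
\int A\nabla(\omega v)\cdot\nabla(\omega v)\le\int\big(A\nabla\omega\cdot\nabla\omega+|f_0|\omega^2\big)v^2 .
\end{equation}

For $s\in\R$ let $\cH_s$ be the space of functions on $\R^N\setminus S_0$ for which
\[
\|\phi\|_s^2=\int|x|^{-2s}\big(|\nabla\phi|^2+|x|^{-2}\phi^2\big)\,dx<\infty .
\]
On the cylinder $\R\times\Sp$ we put $\tilde\phi(t,\theta)=e^{-\kappa t}\phi(e^{-t}\theta)$. Then $\|\phi\|_s$ is comparable to $\|e^{st}(|\tilde\phi|+|\nabla\tilde\phi|)\|_{L^2}$, uniformly in $s$. For $\phi\in\cH_s$ and $\psi\in\cH_{-s}$,
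\begin{equation}\label{form}
\int\nabla\phi\cdot\nabla\psi\,dx=\iint\partial_t\tilde\phi\,\partial_t\tilde\psi\,d\theta\,dt+\int\cE(\tilde\phi,\tilde\psi)\,dt,
\qquad\cE(Y,Z)=\int(\nabla_\theta Y\cdot\nabla_\theta Z+\kappa^2YZ)\,d\theta .
\end{equation}
If $\sigma_1+\sigma_2\ge-\epsilon$, the H\"older and Sobolev inequalities on the two half-cylinders give
\begin{equation}\label{holder}
\int_{B_1}|f_0\phi\psi|\le\delta\|e^{\sigma_1t}\tilde\phi\|_{L^q}\|e^{\sigma_2t}\tilde\psi\|_{L^q}
\le C\delta(1+|\sigma_1|)(1+|\sigma_2|)\|\phi\|_{\sigma_1}\|\psi\|_{\sigma_2}.
\end{equation}
For $s\ge1$ we also introduce the form
\[
Q_s(\phi,\psi)=\int\nabla(|x|^{-s}\phi)\cdot\nabla(|x|^{-s}\psi)-s^2|x|^{-2s-2}\phi\psi ,
\]
which satisfies $|Q_s(\phi,\psi)|\le Cs^2\|\phi\|_{s-\sigma}\|\psi\|_{s+\sigma}$ for every $\sigma\in\R$.

Fix $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$, and define
\[
U=\chi v,\qquad a(s)=\big(\|U\|_s^2+4^s\big)^{1/2}\in(0,\infty].
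\]
The function $a$ is non-decreasing and, by H\"older's inequality, logarithmically convex. For $\phi\in C_c^\infty(\R^N\setminus S_0)$ we have
\begin{equation}\label{eqU}
\int\nabla U\cdot\nabla\phi=\cF(\phi):=\int f_0U\phi+\mathcal R(\phi),
\end{equation}
where $\mathcal R(\phi)=\int(\mathrm{Id}-A)\nabla U\cdot\nabla\phi+vA\nabla\chi\cdot\nabla\phi-\phi A\nabla v\cdot\nabla\chi$. By \eqref{holder}, for $s\ge-1$ and $\phi\in\cH_{-s}$,
\begin{equation}\label{Fbound}
|\mathcal R(\phi)|\le Ca(s-\beta)\|\phi\|_{-s},\qquad|\cF(\phi)|\le C(2+s)^2a(s-\epsilon)\|\phi\|_{-s}.
\end{equation}
If $u$ solves \eqref{P}, $\Gamma$ has a regular edge and $a(s)<\infty$, then by density \eqref{eqU} holds for all $\phi\in\cH_{-s}$ with no jump across $S_0\setminus\tilde\Gamma$.

\begin{lemma}\label{cacc}
If $u$ is flat, then $a$ is finite and, for $s\ge1$,
\[
a(s)\le Cs\big(\|e^{st}\tilde U\|_{L^2}+2^s\big),\qquad Q_s(U,U)\le Cs^2a(s-\epsilon/2)^2 .
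\]
\end{lemma}

\begin{proof}
Use \eqref{admA} with $\omega=\chi\min\{|x|^{-s},m\}$, and absorb the potential term by \eqref{holder} with $\sigma_1=\sigma_2=0$. This gives $\|\omega v\|_0^2\le C\int(|\nabla\omega|^2+|x|^{-2}\omega^2)v^2$. The first claim follows as $m\to\infty$. We may then take $\omega=\chi|x|^{-s}$ in \eqref{admA}, and obtain
\[
Q_s(U,U)\le\delta\int|x|^\beta\big(|\nabla(\omega v)|^2+|\nabla\omega|^2v^2\big)+\int\big(|\nabla\omega|^2-s^2|x|^{-2}\omega^2\big)v^2+\int|f_0|(\omega v)^2 .
\]
The middle term is at most $Cs4^s$. The other two are at most $Cs^2a(s-\epsilon/2)^2$, the last one by \eqref{holder} with $\sigma_1=\sigma_2=-\epsilon/2$.
\end{proof}

\begin{lemma}\label{growth}
Let $u$ be flat and $\sigma,M>0$. Suppose that $a(s+\sigma)\le s^Ma(s)$ for all large $s$ in an arithmetic progression. Then there is $\alpha_0>0$ such that
\begin{equation}\label{decay}
\int_{B_r}u^2\,dx\le\exp(-r^{-\alpha_0})\qquad\text{for all small }r .
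\end{equation}
\end{lemma}

\begin{proof}
By convexity, $(\log a)'(s)\le\sigma^{-1}M\log s$ along the progression. As this derivative is monotone, there is $C_0$ with $a(s)\le s^{C_0s}$ for all large $s$. Hence $\int_{B_r}v^2\le(rs^{C_0})^{2s}$ for $r<1/2$. Choose $s=(er)^{-1/C_0}$ and $\alpha_0<1/C_0$.
\end{proof}

The next lemma is a standard fact from Kondrat'ev's theory \cite{Ko}; we need the dependence on $s$. Let $\cV$ be a closed subspace of $H^1(\Sp\setminus S_0)$. Let $\{Y_j\}$ be an $L^2$-orthonormal basis of eigenfunctions of $\cE$ on $\cV$, with eigenvalues $\lambda_j^2$, $\lambda_j\ge0$. Let $\cH_s(\cV)$ consist of those $\phi\in\cH_s$ with $\tilde\phi(t,\cdot)\in\cV$ for a.e.\ $t$.

\begin{lemma}\label{kond}
Suppose that $|s\pm\lambda_j|\ge d>0$ for all $j$, and let $\cF$ be a bounded functional on $\cH_{-s}(\cV)$. There is a unique $V\in\cH_s(\cV)$ with $\int\nabla V\cdot\nabla\phi=\cF(\phi)$ for all $\phi\in\cH_{-s}(\cV)$, and $\|V\|_s\le C_d(1+|s|)\|\cF\|$.

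If the assumptions hold for two values $s_1<s_2$, then $\tilde V_1-\tilde V_2$ is a linear combination of the functions $e^{-\lambda t}Y_j$ with $\lambda=\pm\lambda_j\in(s_1,s_2)$, and of $tY_j$ with $\lambda_j=0\in(s_1,s_2)$.
\end{lemma}

\begin{proof}
Expand in $\{Y_j\}$ and apply the transform $\int e^{zt}\tilde V\,dt$ with $z=s+i\xi$. By \eqref{form} the equation becomes multiplication by $\lambda_j^2-z^2$, and $\|\cdot\|_s^2$ corresponds to the weight $1+\lambda_j^2+|z|^2$. If $s\geq0$, then $|\lambda_j+z|\le|\lambda_j-z|+2s\le(1+2s/d)|\lambda_j-z|$. The case $s<0$ is symmetric. Therefore
\begin{equation}\label{symbol}
|\lambda_j^2-z^2|\ge c_d\,\frac{1+\lambda_j^2+|z|^2}{1+|s|},
\end{equation}
which proves the first part. Each coefficient $D_j$ of $\tilde V_1-\tilde V_2$ solves $D_j''=\lambda_j^2D_j$ and satisfies $\min\{e^{s_1t},e^{s_2t}\}D_j\in L^2(\R)$. This proves the second part.
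\end{proof}

\section{Weighted positivity in the half-space}\label{s:pos}

No boundary condition is imposed in the following proposition, in which all integrals are restricted to $\R^N_+=\{x_N>0\}$.

\begin{proposition}\label{pos}
Let $n\ge1$ be an integer and $s=n+\kappa$. If $h\in\cH_s$ is harmonic in $\R^N_+$, then
\[
Q_s(h,h)\ge\frac13\,\|\partial_t(e^{st}\tilde h)\|_{L^2}^2 .
\]
\end{proposition}

\begin{proof}
Let $z=s+i\xi$ and $Y=\int e^{zt}\tilde h\,dt$. For a.e.\ $\xi$, the function $Y$ belongs to $H^1$ of the half-sphere and solves $(-\Delta_\theta+\kappa^2)Y=z^2Y$ there. Put $b=\cE(Y,\bar Y)-z^2\|Y\|_{L^2}^2$. By \eqref{form} and Plancherel's theorem, $2\pi Q_s(h,h)=\int\re b\,d\xi$. So it suffices to prove that
\begin{equation}\label{goal}
\re b\ge\tfrac13\xi^2\|Y\|^2_{L^2}.
\end{equation}
This is clear if $|\xi|\ge2s$, because $\re b\ge(\xi^2-s^2)\|Y\|^2_{L^2}$. By symmetry we may assume $0<\xi<2s$.

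Both sides of \eqref{goal} split under the expansion in spherical harmonics of $\bar\theta/|\bar\theta|$ (into even and odd parts if $N=2$). Since $Y$ is smooth at the pole, it is enough to consider
\[
Y=P(\bar\theta)\;{}_2F_1\Big(\frac{\mu-z}2,\frac{\mu+z}2;\mu+\frac12;|\bar\theta|^2\Big),\qquad\mu=l+\kappa,
\]
where $P\ne0$ is a homogeneous harmonic polynomial of degree $l$ on $\R^{N-1}$. Denote Euler's function by $\Ga$. For $c=a_1+a_2+\frac12$, Gauss' connection formula gives
\[
{}_2F_1(a_1,a_2;c;1-y^2)=\sqrt\pi\,\Ga(c)\Big(\frac1{\Ga(a_1+\frac12)\Ga(a_2+\frac12)}-\frac{2y}{\Ga(a_1)\Ga(a_2)}\Big)+O(y^2)
\]
as $y\to0^+$. By Green's formula, $b$ is therefore a positive multiple of
\[
\Lambda=2\,\frac{\Ga(\frac{\mu-z+1}2)}{\Ga(\frac{\mu-z}2)}\cdot\frac{\Ga(\frac{\mu+z+1}2)}{\Ga(\frac{\mu+z}2)} .
\]

For $y\in\R$ let $\vartheta(y)=\arg(y+i\xi)\in(0,\pi)$ and $\cA(y)=\sum_{m\ge0}(-1)^m\vartheta(y+m)$. From the product formula
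\[
\frac{\Ga(\frac{w+1}2)}{\Ga(\frac w2)}=\lim_{M\to\infty}\sqrt M\prod_{m=0}^M\frac{w+2m}{w+2m+1}
\]
we see that $\cA(\mu+s)-\cA(l-n)$ is an argument of $\Lambda$.

We have $\cA(y)+\cA(y+1)=\vartheta(y)$. On $[0,\infty)$ the function $\vartheta$ is decreasing and convex, so $\cA$ is non-increasing there and $\frac12\vartheta\le\cA\le\vartheta\le\frac\pi2$. Since $\vartheta(y)+\vartheta(-y)=\pi$, induction gives
\begin{equation}\label{reflect}
\cA(j)+\cA(1-j)=\frac\pi2\qquad\text{for all }j\in\mathbb Z .
\end{equation}
In particular $0\le\cA(j)\le\frac\pi2$ for all integers $j$, and $\cA(j)\le\cA(1)\le\frac\pi4$ for $j\ge1$. As $n$ is an integer, \eqref{reflect} shows that $b=|b|(\sin\gamma-i\cos\gamma)$, where
\[
\gamma=\cA(\mu+s)+\cA(1+n-l)\in[0,\pi].
\]
Now $\im b=-2s\xi\|Y\|^2_{L^2}<0$. Hence $\gamma<\frac\pi2$ and $\re b=2s\xi\|Y\|^2_{L^2}\tan\gamma$. If $l\le n$, then $\gamma\ge\frac12\vartheta(2s)\ge\frac{\xi}{6s}$. If $l>n$, then $\gamma\ge\frac\pi2-\cA(l-n)\ge\frac\pi4\ge\frac\xi{6s}$. In both cases \eqref{goal} follows.
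\end{proof}

\begin{proposition}\label{expdecay}
If $p>N/2$ and $u$ is admissible and flat, then \eqref{decay} holds.
\end{proposition}

\begin{proof}
Here $\epsilon>0$. Let $s=n+\kappa$ with $n$ a large integer, and let
\[
\cV=\{Y\in H^1(\Sp):Y(-\theta)=(-1)^{n+1}Y(\theta)\}.
\]
For this space all $\lambda_j$ lie in $s+1+2\mathbb Z$. We apply Lemma \ref{kond} to the functional $\phi\mapsto2\cF(\phi\mathbf 1_{\R^N_+})$, with the two exponents $s$ and $s+\epsilon/2$. The two solutions coincide; call them $V$. By \eqref{Fbound},
\begin{equation}\label{Vbound}
\|V\|_s+\|V\|_{s+\epsilon/2}\le Cs^3a(s-\epsilon/2).
\end{equation}
Given $\phi\in C_c^\infty(\R^N_+)$, we test with $\phi(x)+(-1)^{n+1}\phi(-x)$ and get $\int\nabla V\cdot\nabla\phi=\cF(\phi)$. By \eqref{eqU}, $U-V$ is harmonic in $\R^N_+$. We redefine $V$ in the lower half-space by the analogous construction. Then \eqref{Vbound} still holds, and $h=U-V\in\cH_s$ is harmonic outside $S_0$.

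Proposition \ref{pos} on both sides of $S_0$, Lemma \ref{cacc} and \eqref{Vbound} give
\[
\tfrac13\|\partial_t(e^{st}\tilde h)\|^2_{L^2}\le Q_s(U,U)-2Q_s(U,V)+Q_s(V,V)\le Cs^8a(s-\epsilon/2)^2 .
\]
Using \eqref{Vbound} again, we find $\|\partial_t(e^{st}\tilde U)\|_{L^2}\le Cs^4a(s-\epsilon/2)$. Since $\tilde U=0$ for $t\le0$, it follows that
\[
\|e^{st}\tilde U(t,\cdot)\|_{L^2(\Sp)}\le C\sqrt t\,s^4a(s-\epsilon/2)\qquad\text{for }t>0.
\]
Multiply by $e^{-\epsilon t/4}$ and take the $L^2$ norm in $t$. By Lemma \ref{cacc}, $a(s-\epsilon/4)\le Cs^5a(s-\epsilon/2)$. Lemma \ref{growth} concludes the proof.
\end{proof}

\section{Blow-up analysis and barriers}\label{s:blow}

In this section we work in the original coordinates, with $p=N/2$ if $N\ge3$ and $p>1$ if $N=2$. If $|\nabla G|\le1$, $\rho\le1$ and $\|f\|_{L^p}$ is small, then \eqref{adm} and the Sobolev inequality on each side of $S$ yield the Caccioppoli inequality
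\begin{equation}\label{caccloc}
\|\nabla u\|_{L^2(B_\rho(x))}\le C\rho^{-1}\|u\|_{L^2(B_{2\rho}(x))}.
\end{equation}
We begin with a Liouville theorem.

\begin{lemma}\label{liou}
Let $u$ be admissible in every ball, with $S=S_0$ and $f=0$. Suppose that, for some $k\in\R^{N-1}$ and $\eta>0$, the function $w=e^{k\cdot\bar x}u$ satisfies $\|w\|_{L^2(B_1(x))}\le Ce^{-\eta|x_N|}$ for all $x\in\R^N$. Then $u\equiv0$.
\end{lemma}

\begin{proof}
By \eqref{caccloc}, $\nabla w$ obeys the same bound. On either side of $S_0$ write $y=|x_N|$, and take the Fourier transform in $\bar x$, in the sense of tempered distributions. Then $\partial_y^2\hat w=\Lambda^2\hat w$, where
\[
\Lambda(\zeta)^2=|\zeta|^2-|k|^2+2ik\cdot\zeta,\qquad\re\Lambda\ge0 .
\]
The function $\re\Lambda$ is continuous, and asymptotic to $|\zeta|$ at infinity.

Let $y_0>0$ and $\psi\in C_c^\infty(\{\re\Lambda<\eta\})$. The quantity
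\[
\big\langle\hat w(y),\cosh((y-y_0)\Lambda)\psi\big\rangle-\big\langle\partial_y\hat w(y),\Lambda^{-1}\sinh((y-y_0)\Lambda)\psi\big\rangle
\]
does not depend on $y>0$. The two multipliers are entire in $\zeta$, and on the support of $\psi$ their derivatives are $O(e^{\eta'y})$ for some $\eta'<\eta$. Since $w$ and $\partial_yw$ are $O(e^{-\eta y})$, the quantity tends to $0$ as $y\to\infty$. Hence $\hat w(y_0)$ is supported in $\{\re\Lambda\ge\eta\}$.

Fix a real Schwartz function $\omega_0$ on $\R^{N-1}$, with $\omega_0\ge1$ on the unit ball and $\hat\omega_0$ compactly supported. For small $\varepsilon>0$ put
\[
\omega(\bar x)=\omega_0(\varepsilon(\bar x-\bar x_0)),\qquad W=\omega w,\qquad M=\sup_{\bar x_0}\int_{|\bar x-\bar x_0|<1/\varepsilon}(w^2+|\nabla w|^2)\,dx<\infty .
\]
The constants below are independent of $\varepsilon$ and $\bar x_0$. The transform $\hat W$ is supported in $\{\re\Lambda\ge\eta/2\}$, where $\re\Lambda\ge c(1+|\zeta|+|\Lambda|)$. Moreover $\partial_y^2\hat W-\Lambda^2\hat W=\hat E$, where $E=2\nabla\omega\cdot(\nabla_{\bar x}-k)w+w\Delta\omega$ satisfies $\|E\|^2_{L^2}\le C\varepsilon^2M$.

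The function $Z=\partial_y\hat W+\Lambda\hat W$ is square integrable and solves $\partial_yZ-\Lambda Z=\hat E$. Integrating from $y=\infty$ gives $\|Z\|_{L^2}\le2\eta^{-1}\|\hat E\|_{L^2}$. As $|\Lambda|^2+\re(\Lambda^2)=2(\re\Lambda)^2$, we obtain, with the unitary Fourier transform,
\begin{align*}
\int|\nabla W|^2-|k|^2W^2&=\int|Z-\Lambda\hat W|^2+\re(\Lambda^2)|\hat W|^2\\
&\ge\int2(\re\Lambda)^2|\hat W|^2-2|Z||\Lambda\hat W|\ \ge\ c\|W\|_{H^1}^2-C\varepsilon^2M .
\end{align*}
On the other hand, \eqref{adm} applied to cut-offs of $\omega e^{k\cdot\bar x}$ gives, for the two sides together,
\[
\int|\nabla W|^2\le\int|k\omega+\nabla\omega|^2w^2\le|k|^2\int W^2+C\varepsilon M .
\]
Thus $\|W\|^2_{H^1}\le C\varepsilon M$. Taking the supremum over $\bar x_0$ we get $M\le C\varepsilon M$, so $M=0$ for small $\varepsilon$.
\end{proof}

Away from $S$ we use a maximum principle with polynomial loss. For $b\in\R^N$ consider the M\"obius map
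\[
M_b(h)=\frac{h-|h|^2b}{1-2b\cdot h+|b|^2|h|^2},
\]
which is the translation by $-b$ conjugated by the inversion in the unit sphere. For $|b||h|\le1/8$,
\begin{equation}\label{taylor}
k\cdot M_b(h)=k\cdot h+T(b,k;h)+O(|k||b|^2|h|^3),\qquad T(b,k;h)=2(b\cdot h)(k\cdot h)-(b\cdot k)|h|^2 .
\end{equation}
Given $u$ and $\tau>0$, we write $m(x)=\|u\|_{L^2(B_{1/\tau}(x))}$.

\begin{lemma}\label{maxp}
Let $u\in H^1(B_{2\rho}(x_0))$ solve $-\Delta u=fu$, where $\rho\le1$ and $\|f\|_{L^p}$ is small in terms of $N$ and $p$. If $\tau\rho\ge20$, $\rho|b|\le1/8$ and $|k|\le K$, then
\[
m(x_0)\le C_K(\tau\rho)^{\frac N2+1}\max_{\rho/2\le|h|\le\rho}e^{\tau k\cdot M_b(h)}m(x_0+h).
\]
\end{lemma}

\begin{proof}
By scaling we may take $x_0=0$ and $\rho=1$. Put $\varphi=\tau k\cdot M_b$. We claim that
\begin{equation}\label{krs}
\|e^\varphi\phi\|_{L^q}\le C\|e^\varphi\Delta\phi\|_{L^{q'}}\qquad\text{for }\phi\in C_c^\infty(B_1),
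\end{equation}
with $C=C(N,p)$. If $N\ge3$, then $q=\frac{2N}{N-2}$, and by \cite{KRS} this inequality holds on $C_c^\infty(\R^N)$, uniformly over all linear functions $\varphi$. The Kelvin transform associated with $M_b$ preserves the $L^q$ norm of $\phi$ and the $L^{q'}$ norm of $\Delta\phi$, so \eqref{krs} follows. If $N=2$, then $\varphi$ is harmonic, and $e^\varphi=|H|$ with $H$ holomorphic. The Cauchy--Pompeiu formula, applied to $H\phi$ and to $\bar H\bar\partial\phi$, bounds $e^\varphi|\phi|$ by two successive convolutions of $e^\varphi|\Delta\phi|$ with $C|x|^{-1}\mathbf 1_{B_2}$. Young's inequality gives \eqref{krs}.

Since $u\in W^{2,q'}_{\rm loc}$, we may take $\phi=\chi u$, with $\chi$ as in Section \ref{s:str}. Absorbing the potential by H\"older's inequality, we get
\[
c\,m(0)\le\|e^\varphi\chi u\|_{L^q}\le C\|e^\varphi(|u|+|\nabla u|)\|_{L^2(B_1\setminus B_{1/2})}.
\]
Cover the annulus by $O(\tau^N)$ balls of radius $1/(2\tau)$ centred in it. On each of them $\varphi$ has bounded oscillation, and \eqref{caccloc} gives the conclusion.
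\end{proof}

\begin{proposition}\label{nodecay}
If $u$ is admissible and satisfies \eqref{decay}, then $u\equiv0$ in $B_R$.
\end{proposition}

\begin{proof}
Solutions in a connected open set that vanish on an open subset are trivial, by \cite{JK} for $N\ge3$ and \cite{ABG} for $N=2$. So it suffices to show that $u$ vanishes near $0$. Suppose that it does not, and fix $\alpha\in(0,\alpha_0)$.

\emph{Step 1: the scale.} For $n\in\N$ let $r_n$ maximize $\int_{r<|x|<2r}e^{2n|x|^{-\alpha}}u^2$ among the radii $r=2^{-j}R$, $j\ge1$. The maximum exists by \eqref{decay}. Moreover $r_n\to0$, because each annulus is eventually dominated by a smaller one on which $u\not\equiv0$. Set $\tau=nr_n^{-\alpha}\to\infty$. We replace $u$ by a multiple of $u(r_n\cdot)$, $f$ by $r_n^2f(r_n\cdot)$, and $G$ by $G(r_n\cdot)/r_n$. Then
\begin{equation}\label{norm}
\int_{1<|x|<2}e^{2\tau|x|^{-\alpha}}u^2=1,\qquad\int_{1/16<|x|<16}e^{2\tau|x|^{-\alpha}}u^2\le8,
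\end{equation}
and $\delta_n:=\|f\|_{L^p(B_{16})}+\|G\|_{C^{1,\beta}(\{|\bar x|\le16\})}\to0$.

\emph{Step 2: the weight.} Define $\psi$ on $[0,\infty)$ by
\[
\psi(0)=0,\qquad\psi'(0)=1,\qquad\psi''(d)=d^{\beta-1}+\tau(1+\tau d)^{-3/2}.
\]
The function $\psi''$ is decreasing and, for $0<d\le10$, uniformly in $\tau$,
\begin{equation}\label{psi}
1\le\psi'(d)\le C_1,\qquad c\le\psi''(d)\le C/d,\qquad\psi''(2d)\ge\psi''(d)/3 .
\end{equation}
On $D=\{1/8\le|x|\le8\}$ put
\[
\varrho=x_N-G(\bar x),\qquad\varphi_0=|x|^{-\alpha}-\sigma(\log_2|x|)^2,\qquad\varphi=\varphi_0+\eta\,\psi(|\varrho|),
\]
where $\sigma,\eta>0$ are chosen as follows. Let $b_0=-\frac{2+\alpha}4\,x/|x|^2$. A direct computation gives
\[
\tfrac12\nabla^2(|x|^{-\alpha})[h,h]-T(b_0,\nabla|x|^{-\alpha};h)=\tfrac14\alpha^2|x|^{-\alpha-2}|h|^2 .
\]
So we can fix $\sigma$ small, and then $\eta\le\sigma/(10C_1)$ small, in such a way that for $x\in D$
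\begin{equation}\label{convex}
\tfrac12\nabla^2\varphi_0(x)[h,h]-T(b_0,k;h)\ge c_1|h|^2\qquad\text{whenever }|k-\nabla\varphi_0(x)|\le2C_1\eta .
\end{equation}

Let $x_0$ be a maximum point of $e^{\tau\varphi}m$ on $D$. By \eqref{norm}, this function is at least $c\tau^{-N/2}e^{-\sigma\tau}$ somewhere in $\{1\le|x|\le2\}$. It is at most $Ce^{-3\sigma\tau}$ outside $\{1/4<|x|<4\}$. Hence $1/4<|x_0|<4$ and $m(x_0)>0$ for large $n$, and
\begin{equation}\label{touch}
m(x)\le e^{-\tau(\varphi(x)-\varphi(x_0))}m(x_0)\qquad\text{for }x\in D .
\end{equation}
Put $d=|\varrho(x_0)|$.

\emph{Step 3: $\tau d\to\infty$.} Suppose that $\tau d$ is bounded along a subsequence. Let $x_1=(\bar x_0,G(\bar x_0))$ and $y_n=\tau(x_0-x_1)$, a bounded sequence. Let $u_n(y)$ be the multiple of $u(x_1+y/\tau)$ with $\|u_n\|_{L^2(B_1(y_n))}=1$. Since $\varphi_0$ is radial and $\delta_n\to0$, we may assume that $\nabla\varphi_0(x_1)\to(k,0)$. From \eqref{touch} and $\psi(d')\ge d'$ we get
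\[
\|u_n\|_{L^2(B_1(y))}\le C\exp\big(-k\cdot\bar y-\eta|y_N|+o(1)\big),
\]
locally uniformly in $y$.

Straighten the rescaled hypersurfaces by vertical translations, which tend to the identity in $C^1_{\rm loc}$. By \eqref{caccloc} and Rellich's theorem, a subsequence converges strongly in $L^2$ and weakly in $H^1$ on bounded parts of each half-space. The rescaled potentials tend to $0$ in $L^p_{\rm loc}$. So the limit is non-zero, is harmonic outside $S_0$, and satisfies \eqref{adm} with $f=0$ by lower semicontinuity. This contradicts Lemma \ref{liou}.

\emph{Step 4: the barrier.} By symmetry we may suppose $\varrho(x_0)=d>0$. Put
\[
\nu=\nabla\varrho(x_0),\qquad K=\psi''(d),\qquad k=\nabla\varphi_0(x_0)+\eta\psi'(d)\nu .
\]
Then $1\le|\nu|\le2$ and $|k|\le C$. For $|h|\le d/4$ we have $\varrho(x_0+h)=d+\nu\cdot h+O(\delta_n|h|^{1+\beta})$. By \eqref{psi} and \eqref{convex}, for $|h|\leq cd$,
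\begin{equation}\label{lower}
\varphi(x_0+h)-\varphi(x_0)\ge k\cdot h+T(b_0,k;h)+c_1|h|^2+\tfrac16\eta K(\nu\cdot h)^2-C|h|^3-C\delta_n|h|^{1+\beta}.
\end{equation}

We claim that there is $b_1$ with $|b_1|\le CK$ such that
\begin{equation}\label{b1}
c_1|h|^2+\tfrac16\eta K(\nu\cdot h)^2-T(b_1,k;h)\ge c_2K|h|^2\qquad\text{for all }h .
\end{equation}
Since $|\nu\cdot\nabla\varphi_0(x_0)|\le C(d+\delta_n)$, there is $d_0>0$ such that $\nu\cdot k\ge\eta/2$ when $d\le d_0$ and $n$ is large. If $d>d_0$, then $K\le C$ and $b_1=0$ will do. If $d\le d_0$, take $b_1=\gamma K\nu$. Then
\[
-T(b_1,k;h)\ge\gamma K\Big(\frac\eta4|h|^2-\frac{4|k|^2}\eta(\nu\cdot h)^2\Big),
\]
and \eqref{b1} holds for a small constant $\gamma>0$.

Let $b=b_0+b_1$, so that $|b|\le CK$, and let $\rho=c_0d$. By \eqref{psi}, $K\rho\le Cc_0$. Combining \eqref{taylor}, \eqref{lower} and \eqref{b1}, we find for $|h|\le\rho$ and small $c_0$
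\[
\varphi(x_0+h)-\varphi(x_0)-k\cdot M_b(h)\ge c_2K|h|^2-CK^2|h|^3-C\delta_n|h|^{1+\beta}.
\]
Fix $c_0$ so small that the cubic term is at most $\frac14c_2K|h|^2$, that $\rho|b|\le1/8$, and that $B_{2\rho}(x_0)\subset D\setminus S$. For $\rho/2\le|h|\le\rho$ the last term is $o(K|h|^2)$ as $n\to\infty$, because $K\ge d^{\beta-1}$. On this shell the right-hand side is therefore at least $cKd^2$. Lemma \ref{maxp} and \eqref{touch} now give
\[
1\le C(\tau d)^{\frac N2+1}e^{-c\tau Kd^2}\le C(\tau d)^{\frac N2+1}e^{-c\sqrt{\tau d}},
\]
where we used $K\ge\tau(1+\tau d)^{-3/2}$. This contradicts Step 3.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
Combine Propositions \ref{expdecay} and \ref{nodecay}.
\end{proof}

\section{A counterexample with critical potential}\label{s:ex}

Let $N\ge3$ and $S=S_0$. We measure potentials by the dilation invariant norm
\[
[f]=\|f\|_{L^{N/2}}+\||x|^2f\|_{L^\infty}.
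\]
For $n\ge1$ let $\cP_n$ be the space of homogeneous harmonic polynomials of degree $n$. We call $P\in\cP_n$ \emph{regular} if $\nabla P\ne0$ on $\{P=0\}\setminus\{0\}$. Regular polynomials are dense in $\cP_n$ by Sard's theorem, because $(P,\theta)\mapsto P(\theta)$ is a submersion. The words even and odd refer to the variable $x_N$.

\begin{lemma}\label{cut}
Let $P\in\cP_n$ be regular, and let $h$ be harmonic with $h-P=o(|x|^n)$ as $|x|\to0$ (respectively $|x|\to\infty$). Given $\varepsilon>0$, in every shell $\{r<|x|<2r\}$ with $r$ small (respectively large) there is a smooth $w$ with the following properties. It equals $h$ near one prescribed boundary sphere and $P$ near the other, and $-\Delta w=fw$ with $[f]<\varepsilon$. If $P$ and $h$ are even, so is $w$.
\end{lemma}

\begin{proof}
After a dilation, $r=1$ and $h-P$ is as small as we wish in $C^4$. Let $v=P+\chi_1(h-P)$, where $\chi_1$ is a radial cut-off. Let $\chi_2$ equal $1$ near $\{P=0\}$ and be supported in $\{\nabla P\ne0\}$. Put
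\[
w=v-\gamma v^2,\qquad\gamma=\frac{\chi_2\Delta v}{2|\nabla v|^2}.
\]
Then $\Delta w=(1-\chi_2)\Delta v-v(2\gamma\Delta v+4\nabla v\cdot\nabla\gamma+v\Delta\gamma)$. Since $|v|\ge c$ where $\chi_2\ne1$, and $|w|\ge|v|/2$, we obtain $|\Delta w|\le C\|h-P\|_{C^4}|w|$. In the even case we choose $\chi_2$ even.
\end{proof}

\begin{lemma}\label{steer}
Let $P,P'\in\cP_n$ be regular, with $PP'>0$ at some point, and let $\varepsilon>0$. There is a smooth $w$ on $\R^N$, equal to $P$ for large $|x|$ and to $P'$ near $0$, with $-\Delta w=fw$ and $[f]<\varepsilon$. If $P$ and $P'$ are even, so is $w$.
\end{lemma}

\begin{proof}
Put $s=n+\kappa$. Take a non-zero smooth function $\chi_1\ge0$ on $\Sp$, supported in $\{PP'>0\}$ and even in the even case. The form $\int\chi_1Z_1Z_2\,d\theta$ is positive definite on $\cP_n$. Hence there is a unique $F\in\chi_1\cP_n$ whose $L^2$-projection on $\cP_n$ is $2s(P'-P)$. Let $\zeta(t)=T^{-1}\zeta_0(t/T)$, where $0\le\zeta_0\in C_c^\infty(0,1)$ has integral $1$. We look for $\tilde w=e^{-st}W$ with
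\[
\big(-(\partial_t-s)^2-\Delta_\theta+\kappa^2\big)W=\zeta(t)F(\theta).
\]

As component of degree $n$ we take $P+\gamma(t)(P'-P)$, where $\gamma(-\infty)=0$ and $\gamma'(t)=2s\int_t^\infty e^{-2s(t'-t)}\zeta(t')\,dt'$. Thus $\gamma$ increases from $0$ to $1$. For the other degrees we must invert $\lambda^2-(\partial_t-s)^2$, with $|\lambda-s|\ge1$ and $\lambda\ge\frac12$. This is done by convolution with a kernel bounded by $Ce^{-|t|}$. As $F$ is smooth, the sum of these components is $O(T^{-1}e^{-\operatorname{dist}(t,[0,T])})$.

So, for large $T$, we have $|W|\ge c$ on the support of $\zeta F$. Hence $-\Delta w=fw$ with $|x|^2f=\zeta F/W$, and $[f]\le C(T^{-1}+T^{\frac2N-1})$, which is small since $N\ge3$. Finally $w-P=o(|x|^n)$ at infinity and $w-P'=o(|x|^n)$ at the origin. We apply Lemma \ref{cut} at both ends.
\end{proof}

The degree is raised by closing the crack. Let $\Gamma_*=\{x\in S_0:|x|\ge1\}$.

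\begin{lemma}\label{hole}
Let $E\in\cP_n$ be even and regular, and let $\varepsilon>0$. There is a locally bounded function that solves \eqref{P} in every ball, with $\Gamma=\Gamma_*$ and $[f]<\varepsilon$, and that equals $\sgn(x_N)E$ for large $|x|$ and a regular element of $\cP_{n+1}$ near $0$.
\end{lemma}

\begin{proof}
For $F$ bounded and compactly supported, let $\cG F\in L^{2N/(N-2)}$ be the finite energy solution of $-\Delta Z=F$ in $\R^N\setminus\Gamma_*$ with Neumann conditions, given by the Lax--Milgram theorem. The operator $\cG$ is symmetric and preserves oddness. By even reflection in each half-space and the mean value property, $\cG F\to0$ at infinity.

Let $\chi_1$ be radial, equal to $0$ on $B_2$ and to $1$ outside $B_3$. For an even harmonic polynomial $P$ set
\[
h_P=\sgn(x_N)\chi_1P+\cG\big(\sgn(x_N)\Delta(\chi_1P)\big).
\]
This is an odd solution with $f=0$. Consider the map that sends $P$ to the Taylor polynomial of degree $n$ of $h_P$ at $0$. It takes even harmonic polynomials of degree $\le n-1$ to odd harmonic polynomials of degree $\le n$. Through their Cauchy data on $S_0$, both spaces are isomorphic to the polynomials in $\bar x$ of degree $\le n-1$.

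The map is injective. Indeed, if $P$ is in its kernel, then $h_P\in\cH_s$ with $s=n+\kappa$. Testing with $|x|^{-2s}h_P$ gives $Q_s(h_P,h_P)=0$, so $h_P=0$ by Proposition \ref{pos}, and $P=0$. The map is therefore onto. We conclude that for some $P$ of degree $\le n-1$ the function $h=h_E-h_P$ is $O(|x|^{n+1})$ at the origin.

Choose a ball $B$ whose closure lies in $\R^N_+\setminus\overline{B_1}$ and contains no zero of $h$. We claim that every harmonic polynomial of degree $\le n+1$ is the Taylor polynomial of degree $n+1$ at $0$ of $\cG F$, for some $F\in C_c^\infty(B)$. If not, there is a harmonic polynomial $H\ne0$ with $H(\partial)\cG F(0)=0$ for all such $F$. Let $\phi\in C_c^\infty(B_{1/2})$ be radial with integral $1$, and let $Z=\cG(H(-\partial)\phi)$. The mean value property and the symmetry of $\cG$ show that $Z=0$ on $B$. By analyticity $Z=0$ outside $\overline{B_{1/2}}$. Then
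\[
0=\int\nabla Z\cdot\nabla H=\int H\,H(-\partial)\phi=(H(\partial)H)(0)>0,
\]
a contradiction.

By the claim and the density of regular polynomials, we can find $F\in C_c^\infty(B)$, with $F$ and $\cG F$ arbitrarily small on $B$, such that $h_1=h+\cG F=P_1+O(|x|^{n+2})$ at the origin, with $P_1\in\cP_{n+1}$ regular. Then $h_1$ is a solution with the small potential $F/h_1$. It is bounded near $\Gamma_*$, because testing with multiples of $h_1$ shows that $h_1^2$ is subharmonic there. It remains to apply Lemma \ref{cut} near $0$, and near infinity to the even reflections of the two halves of $h_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $E_n,E_n'\in\cP_n$ be zonal harmonics with respect to the $x_1$-axis and the $x_2$-axis. They are even. They are regular, because the zeros of the Gegenbauer polynomials are simple and lie in $(-1,1)$. The nodal set of $E_n$ contains a set $\{\theta\in\Sp:\theta_1=\mathrm{const}\}$ on which $E_n'\not\equiv0$. Hence $E_nE'_n$ takes both signs.

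We build a solution $U_n$ on $\R^N$ by moving inwards through well separated shells, using suitable dilations and multiples of the functions above.
\begin{enumerate}
\item Start with $E_n$ and no crack. Then open the crack; this leaves the even function $E_n$ a solution.
\item In the lower half-space only, pass from $E_n$ to $E_n'$ and then to $-E_n$ by Lemma \ref{steer}. Evenness guarantees the Neumann condition. We arrive at $\sgn(x_N)E_n$.
\item Close the crack by Lemma \ref{hole}, arriving at a regular $P_1\in\cP_{n+1}$.
\item Pass from $P_1$ to one of $\pm E_{n+1}$ by Lemma \ref{steer}.
\end{enumerate}
After a dilation, $U_n=E_n$ outside $B_1$, and $U_n$ is a non-zero multiple of $E_{n+1}$ near $0$. Its crack is an annulus in $B_1$, its potential satisfies $[f_n]\le2^{-n}$, and $|U_n|\le C_n|x|^n$.

Let $u_1=U_1$. Suppose that $u_{n-1}=A_nE_n$ near $0$. We obtain $u_n$ by replacing it with $A_n\rho_n^nU_n(x/\rho_n)$ in $B_{\rho_n}$. Here $\rho_n\le2^{-n}$ is so small that $B_{2\rho_n}$ lies in that neighbourhood, $|u_n|\le|x|^{n-1}$ in $B_{\rho_n}$, and $\|u_n\|_{H^1(B_{\rho_n}\setminus S_0)}\le2^{-n}$.

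Let $u=\lim u_n$, let $f$ be the sum of the rescaled potentials, and let $\Gamma$ be the union of $\{0\}$ and the rescaled annuli. Then $u\in H^1(B_1\setminus\Gamma)$, $u\not\equiv0$, and $u=O(|x|^k)$ for all $k$. Also $f\in L^{N/2}$ and $|x|^2f\to0$. The weak formulation holds for test functions vanishing near $0$. These are dense by Hardy's inequality in the two half-balls.
\end{proof}

\section{Critical potentials at a regular edge}\label{s:crit}

Let $N\ge3$ and $p=N/2$, so that $q=\frac{2N}{N-2}$. Let $\cV=H^1(\Sp\setminus\tilde\Gamma)$. We use the coordinates
\[
\theta=(\theta',\rho\cos\phi,\rho\sin\phi),\qquad|\theta'|<1,\quad\rho^2=1-|\theta'|^2,\quad0<\phi<2\pi,
\]
in which $d\theta=d\theta'\,d\phi$.

For $\nu\ge0$, the operator $-\Delta_\theta+\kappa^2$ acts on $e^{i\nu\phi}\rho^\nu P(\theta')$ by replacing $P$ with $-\Delta P+(\theta'\cdot\nabla+\nu+\kappa)^2P$. This action is triangular on polynomials and symmetric for the weight $\rho^{2\nu}$. So if $P$ has degree $j$ and is orthogonal, for this weight, to all polynomials of lower degree, we obtain an eigenfunction with eigenvalue $\lambda^2$, where $\lambda=\nu+j+\kappa$.

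The functions $\cos(\nu\phi)\rho^\nu P$ with $2\nu\in\{0,1,2,\dots\}$ belong to $\cV$, satisfy the Neumann condition and span $L^2$. Since the edge $\{\rho=0\}$ has zero capacity, they form a complete system of eigenfunctions of $\cE$ on $\cV$. This recovers the spectrum found in \cite[Section 6]{FS}. For $\nu>0$, the identity $\int\operatorname{div}(\theta'P^2\rho^{2\nu})\,d\theta'=0$ and the orthogonality of $P$ give
\begin{equation}\label{smooth}
\nu\int\rho^{-2}y^2\,d\theta'=\lambda\int y^2\,d\theta',\qquad y=\rho^\nu P .
\end{equation}

\begin{lemma}\label{cluster}
Let $1\le d\le s$, and let $Y$ be a real combination of these eigenfunctions with $|\lambda-s|\le d$. Then
\[
\|Y\|_{L^q}\le Cs^{1/q}d^{1/2}\log(2s/d)\,\|Y\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $\Pi_\mu$ be the projection onto the spherical harmonics of degree $\mu-\kappa$. Sogge's estimate \cite{So} states that $\|\Pi_\mu Z\|_{L^q}\le C\mu^{1/q}\|\Pi_\mu Z\|_{L^2}$. The terms of $Y$ with integer $\nu$ are spherical harmonics, and for them the Cauchy--Schwarz inequality suffices. So we may assume that only $\nu\in\{\frac12,\frac32,\dots\}$ occur.

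Define $Z$ by replacing each $\cos(\nu\phi)$ in $Y$ with $e^{i(\nu+1/2)\phi}$. Then $|Y|\le|Z|$ and $\|Z\|_{L^2}^2=2\|Y\|_{L^2}^2$. Let $Z_\lambda$ be the part of $Z$ coming from the eigenvalue $\lambda^2$. We claim that
\begin{equation}\label{overlap}
\|\Pi_\mu Z_\lambda\|_{L^2}\le\frac32\,\frac{\sqrt{\lambda\mu}}{|\mu^2-\lambda^2|}\,\|Z_\lambda\|_{L^2}.
\end{equation}
By orthogonality in $\phi$ we may fix $\nu$. Put $m=\nu+\frac12$, write $Z_\lambda=e^{im\phi}y$, and let $e^{im\phi}y_1$ be a spherical harmonic of degree $\mu-\kappa$, with $y_1$ real. The equations for $y$ and $y_1$ contain the potentials $\nu^2\rho^{-2}$ and $m^2\rho^{-2}$ respectively. Green's formula gives
\[
(\mu^2-\lambda^2)\int yy_1\,d\theta'=(m^2-\nu^2)\int\rho^{-2}yy_1\,d\theta',
\]
with no boundary term since $yy_1=O(\rho^{\nu+m})$. As $m^2-\nu^2\le\frac32\sqrt{\nu m}$, the claim follows from \eqref{smooth} for $y$ and $y_1$.

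If $|\mu-s|>2d$, we sum \eqref{overlap} over the $O(d)$ values of $\lambda$ and get
\[
\|\Pi_\mu Z\|_{L^2}\le C\,\frac{\min\{1,\sqrt{s/\mu}\}}{|\mu-s|}\,d^{1/2}\|Z\|_{L^2}.
\]
Multiply by $\mu^{1/q}$ and sum over these $\mu$. Since $1/q<1/2$, the result is at most $Cs^{1/q}d^{1/2}\log(2s/d)\|Z\|_{L^2}$. The $O(d)$ terms with $|\mu-s|\le2d$ are estimated by the Cauchy--Schwarz inequality.
\end{proof}

Let $s\in\kappa+\frac14+\N$ be large and $z=s+i\xi$. For $w=\sum_jw_j(t)Y_j$ put $\hat w_j(\xi)=\int e^{i\xi t}w_j\,dt$ and
\[
\|w\|_X^2=\frac1{2\pi}\sum_j\int|\lambda_j^2-z^2|\,|\hat w_j(\xi)|^2\,d\xi .
\]

\begin{proposition}\label{embed}
We have $\|w\|_{L^q(\R\times\Sp)}\le C\|w\|_X$, where $C$ depends only on $N$.
\end{proposition}

\begin{proof}
We decompose $w$ according to the size of $|\lambda_j-z|\ge\frac14$. Where $|\lambda_j-z|\ge s/2$ we have $|\lambda_j^2-z^2|\ge c(1+\lambda_j^2+\xi^2)$, and the Sobolev inequality applies.

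For dyadic $d\in[1,s]$, let $w^d$ be the part of $w$ with $d/2\le|\lambda_j-z|<d$, the lower bound being dropped if $d=1$. There $|\lambda_j^2-z^2|\ge csd$. We use Lemma \ref{cluster} for each $t$, and then Bernstein's inequality in $t$. Since $\frac12-\frac1q=\frac1N$, we get
\[
\|w^d\|_{L^q}\le Cs^{\frac1q}d^{\frac12+\frac1N}\log\frac{2s}d\,\|w^d\|_{L^2}\le C\Big(\frac ds\Big)^{\frac1N}\log\frac{2s}d\,\|w\|_X .
\]
The sum over $d$ is bounded independently of $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
Let $w=e^{st}\tilde U$. By Lemma \ref{cacc}, $\|w\|_X<\infty$. Define a real function $\psi\in\cH_{-s}(\cV)$ by $\tilde\psi=e^{st}w^*$, where
\[
\hat w^*_j=\frac{\lambda_j^2-z^2}{|\lambda_j^2-z^2|}\,\hat w_j .
\]
Then $\|w^*\|_X=\|w\|_X$, and $\int\nabla U\cdot\nabla\psi=\|w\|_X^2$ by \eqref{form}. By \eqref{symbol}, both $\|U\|_s$ and $\|\psi\|_{-s}$ are at most $Cs^{1/2}\|w\|_X$. From \eqref{eqU}, \eqref{holder}, \eqref{Fbound} and Proposition \ref{embed} we deduce
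\[
\|w\|_X^2\le\delta\|w\|_{L^q}\|w^*\|_{L^q}+|\mathcal R(\psi)|\le C(N)\delta\|w\|_X^2+Cs^{1/2}a(s-\beta)\|w\|_X .
\]
As $\delta$ is small, this gives $a(s)\le Cs\,a(s-\beta)$. By Lemma \ref{growth}, $u$ satisfies \eqref{decay}. By Proposition \ref{nodecay}, $u\equiv0$.
\end{proof}

\section{Asymptotics at a regular edge}\label{s:asym}

\begin{proof}[Proof of Theorem \ref{asym}]
Let $\cV=H^1(\Sp\setminus\tilde\Gamma)$. The values of $\lambda_j$ are $\kappa+k/2$, $k=0,1,2,\dots$. This was shown in Section \ref{s:crit} for $N\ge3$; for $N=2$ the eigenfunctions are $\cos(k\phi/2)$.

Let $s_0=\sup\{s:U\in\cH_s\}$. We have $s_0\ge0$, by Hardy's inequality if $N\geq3$ and by the Sobolev embedding if $N=2$. We have $s_0<\infty$ by Theorem \ref{main}. Choose $s_1<s_0<s_2=s_1+\epsilon$, with $s_1,s_2\notin\frac12\mathbb Z$. By \eqref{Fbound}, $\cF$ is bounded on $\cH_{-s_1}(\cV)$ and on $\cH_{-s_2}(\cV)$. Lemma \ref{kond} gives $U=\Phi_0+V$, where $V\in\cH_{s_2}$ and $\Phi_0$ is a combination of the special solutions listed there. Since $U\notin\cH_{s_2}$, we have $\Phi_0\ne0$.

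As $\epsilon\le\frac14$, the interval $(s_1,s_2)$ contains exactly one of the numbers $\pm\lambda_j$, say $\lambda=\kappa+k_0/2$. When $\lambda=0$ there is no logarithmic term, because $\nabla U,\nabla V\in L^2(B_1)$. Thus $\Phi_0$ is $|x|^{k_0/2}$ times an eigenfunction with eigenvalue $\lambda^2-\kappa^2=k_0(k_0+2N-4)/4$. Moreover
\[
\|r^{-k_0/2}V(r\,\cdot)\|_{H^1(B_2\setminus S_0)}\le Cr^{s_2-\lambda}\|V\|_{s_2}\to0\qquad\text{as }r\to0^+.
\]
The maps $r^{-1}\Theta(r\,\cdot)$ preserve volume and tend to the identity in $C^1_{\rm loc}$. Hence the stated convergence holds with $\Phi=r_0^{-k_0/2}\Phi_0$.

For the last assertion we argue as in \cite{FS}. The two traces of $r^{-k_0/2}U(r\,\cdot)$ converge in $L^2(\tilde\Gamma\cap B_1)$ to those of $\Phi_0$. Neither limit is zero. Otherwise $\Phi_0$ would have zero Cauchy data on one side of $\tilde\Gamma$, and would vanish on the connected set $\R^N\setminus\tilde\Gamma$. So neither trace of $u$ is $O(|x|^k)$ with $k>k_0/2$.
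\end{proof}

\end{document}
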